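\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\act}[1]{\xrightarrow{#1}}
\newcommand{\wact}[1]{\stackrel{#1}{\Longrightarrow}}
\newcommand{\beq}{\simeq}
\newcommand{\weq}{\approx}
\newcommand{\enc}[1]{\llbracket #1\rrbracket}
\newcommand{\pr}[1]{\langle #1\rangle}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\cm}[1]{\mathtt{#1}}
\newcommand{\pc}[1]{\mathit{#1}}
\newcommand{\T}[1]{T_{\mathrm{#1}}}

\title{Two Tight Lower Bounds for Regularity Checking}
\author{Claude}
\date{Autonomous unpublished manuscript}

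\begin{document}
\maketitle

\begin{abstract}
A process is regular if it is bisimilar to some finite-state process. For pushdown automata without silent rules, regularity with respect to strong bisimilarity was known to be EXPTIME-hard and in 2-EXPTIME. We prove that it is 2-EXPTIME-complete, even for a fixed number of control states, and that the smallest equivalent finite-state process can be doubly exponentially large. For normed Basic Process Algebra (BPA), Yin, Huang and He placed regularity with respect to branching bisimilarity between PSPACE and EXPTIME and conjectured membership in PSPACE. We prove that this problem is EXPTIME-complete.
\end{abstract}

\section{Introduction}

Regularity checking asks whether an infinite-state process has the behaviour of a finite-state one. For deterministic pushdown automata the question goes back to Stearns~\cite{Stearns} and Valiant~\cite{Valiant}. For nondeterministic systems it is studied with respect to bisimulation equivalences, following the decidability theorem of Baeten, Bergstra and Klop~\cite{BBK}; see \cite{Roadmap} for an overview. The basic sequential models are pushdown automata (PDA) and their one-state subclass, Basic Process Algebra (BPA).

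On normed BPA, Fu~\cite{Fu} showed that equivalence and regularity are decidable for branching bisimilarity. Czerwi\'nski and Jan\v{c}ar~\cite{CJ} placed both problems in NEXPTIME, and He and Huang~\cite{HH} gave an EXPTIME algorithm for equivalence. Yin, Huang and He~\cite{YHH} proved that equivalence is EXPTIME-hard, and that regularity is PSPACE-hard and in EXPTIME. They concluded by conjecturing that regularity is in PSPACE.

On PDA without silent rules, regularity with respect to strong bisimilarity is EXPTIME-hard by results of Ku\v{c}era and Mayr~\cite{KM} and Srba~\cite{Srba02} dating from 2002. Jan\v{c}ar~\cite{Jancar} proved it decidable. G\"oller and Parys lowered the upper bound to 6-EXPSPACE~\cite{GP20} and then to 2-EXPTIME~\cite{GP23}. They also proved a matching lower bound, but for the larger class of PDA with deterministic silent rules. Without silent rules, EXPTIME-hardness has to our knowledge remained the best lower bound.

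The two gaps have a common cause. The standard route to a lower bound, due to Srba~\cite{Srba02,Srba03}, is to encode a computation in the bisimulation game between two processes that are \emph{themselves regular}. The players record the computation on the stack. A player who cheats can be punished, but the ill-formed stacks remain reachable and can be arbitrarily long. They must therefore fall into finitely many classes. This is especially hard to arrange without silent rules. A process that can inspect a tape of exponential length can also run through an arbitrarily long piece of stack, and every step of that run is visible.

We close both gaps. The results are listed below and shown in boldface in Fig.~\ref{fig:results}.
\begin{itemize}
\item Regularity checking w.r.t.\ strong bisimilarity on PDA without silent rules is 2-EXPTIME-complete. Hardness holds with 22 control states and four actions. This is our main result.
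\item The doubly exponential bound of \cite{GP23} on the size of an equivalent finite-state process is attained without silent rules.
\item Regularity checking w.r.t.\ branching bisimilarity on normed BPA is EXPTIME-complete. So the conjecture of \cite{YHH} fails unless PSPACE${}={}$EXPTIME. The lower bound holds for every equivalence between branching and weak bisimilarity.
\end{itemize}

\begin{figure}[htbp]
\centering
\begin{tabular}{|l||c|c|c|}
\hline
 & Upper bound & Previous lower bound & This paper\\ \hline\hline
Normed BPA, branching & EXPTIME~\cite{YHH} & PSPACE~\cite{YHH} & \textbf{EXPTIME-hard}\\ \hline
PDA, strong & 2-EXPTIME~\cite{GP23} & EXPTIME~\cite{KM,Srba02} & \textbf{2-EXPTIME-hard}\\ \hline
\end{tabular}
\caption{Complexity of regularity checking}
\label{fig:results}
\end{figure}

Both constructions rest on \emph{masking}: a transition carries no information if another transition with the same label leads to an equivalent process. On normed BPA we use masks to make every further stack symbol redundant after the first illegal move. On PDA we use them to build a context that forgets all but one of exponentially many stored bits. That construction refers to itself, because its masks are computed by operations which read their input through the same context.

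Section~\ref{sec:pre} fixes the notation. Section~\ref{sec:bpa} treats normed BPA. Section~\ref{sec:pda}, which can be read independently of it, treats PDA. Section~\ref{sec:conclusion} concludes. Two technical proofs are in the appendix.

\section{Preliminary}\label{sec:pre}

\subsection{Basic Definitions}

A \emph{process} is a state of a finitely branching labelled transition system. The action $\tau$ is silent. We write $\Longrightarrow$ for the reflexive transitive closure of $\act{\tau}$, and $\wact{a}$ for $\Longrightarrow\act{a}\Longrightarrow$.

A \emph{PDA} has finitely many rules $pX\act{\lambda}q\alpha$, where $p,q$ are control states, $X$ is a stack symbol and $\alpha$ is a word of stack symbols. Such a rule yields the transitions $pX\beta\act{\lambda}q\alpha\beta$. From now on \emph{PDA have no silent rules}. A \emph{BPA system} has finitely many rules $X\act{\lambda}\alpha$, where $\lambda=\tau$ is allowed, and these yield the transitions $X\beta\act{\lambda}\alpha\beta$. Its stack symbols are called variables. It is \emph{normed} if every variable can reach the empty word $\epsilon$.

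\begin{definition}
Let $R$ be a symmetric relation on processes. Consider the following requirements for all $\alpha\mathrel R\beta$ and $\alpha\act{\lambda}\alpha'$.
\begin{itemize}
\item For a \emph{strong} bisimulation: $\beta\act{\lambda}\beta'$ with $\alpha'\mathrel R\beta'$.
\item For a \emph{branching} bisimulation: either $\lambda=\tau$ and $\alpha'\mathrel R\beta$, or $\beta\Longrightarrow\beta''\act{\lambda}\beta'$ with $\alpha\mathrel R\beta''$ and $\alpha'\mathrel R\beta'$.
\item For a \emph{weak} bisimulation: either $\lambda=\tau$ and $\alpha'\mathrel R\beta$, or $\beta\wact{\lambda}\beta'$ with $\alpha'\mathrel R\beta'$.
\end{itemize}
The largest such relations are denoted by $\sim$, $\beq$ and $\weq$.
\end{definition}

A process is \emph{$\asymp$-regular} if it is $\asymp$-equivalent to a state of a finite system. For the three equivalences above, this holds iff the process reaches only finitely many equivalence classes. \emph{Regularity checking w.r.t.\ $\asymp$} asks whether a given process is $\asymp$-regular. We use the following upper bounds.

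\begin{theorem}[\cite{YHH}]\label{thm:up1}
Regularity checking w.r.t.\ $\beq$ on normed BPA is in EXPTIME.
\end{theorem}

\begin{theorem}[\cite{GP23}]\label{thm:up2}
Regularity checking w.r.t.\ $\sim$ on PDA is in 2-EXPTIME.
\end{theorem}

\subsection{Bisimulation Game}

In the bisimulation game Attacker chooses a transition from one of two processes, and Defender answers from the other as the definition prescribes. The processes are equivalent iff Defender can answer forever. We write $\alpha\sim_\ell\beta$ if Defender can survive $\ell$ rounds of the strong game. Each $\sim_\ell$ is an equivalence, and ${\sim}=\bigcap_\ell{\sim_\ell}$ by finite branching.

We need two more standard facts. In a BPA system, $\alpha\beq\beta$ implies $\gamma\alpha\beq\gamma\beta$. The \emph{Computation Lemma} says that $\alpha\Longrightarrow\beta\Longrightarrow\gamma$ and $\alpha\weq\gamma$ imply $\alpha\weq\beta$.

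\section{EXPTIME-hardness of Regularity Checking on Normed BPA}\label{sec:bpa}

We reduce from acceptance by an alternating machine $\mathcal M$ with $p$ binary tape cells and a given initial tape. Its \emph{controls}, which include the head position, are existential or universal, and $q_0$ is the initial one. A move $t=(q,j,b,b',q')$ leaves $q$. It is enabled if cell $j$ holds $b$, in which case it writes $b'$ there and enters $q'$. The owner of the current control chooses an enabled move, and loses if there is none. The machine accepts if the existential player wins.

We assume that all computations are finite, which a step counter ensures. We also assume that some move leaves each control, which is achieved by adding moves that are never enabled. Acceptance is EXPTIME-hard~\cite{CKS}.

\begin{proposition}\label{prp:bpa}
From $\mathcal M$ one can construct in polynomial time a process of a normed BPA system that is $\beq$-regular if $\mathcal M$ accepts, and is not $\weq$-regular otherwise.
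\end{proposition}

\begin{theorem}
If ${\beq}\subseteq{\asymp}\subseteq{\weq}$, then regularity checking w.r.t.\ $\asymp$ on normed BPA is EXPTIME-hard.
\end{theorem}

Together with Theorem~\ref{thm:up1} this answers the question of \cite{YHH}.

\begin{corollary}
Regularity checking w.r.t.\ $\beq$ on normed BPA is EXPTIME-complete.
\end{corollary}

\subsection{Tape Representation}

Following \cite{YHH}, we store data in the \emph{redundant set} \cite{Fu} of a process $\beta$, which is the set of variables $Z$ with $Z\beta\beq\beta$. The new feature is an error state, in which the stack symbols themselves become redundant.

Let $I=\{0\}\cup(\{1,\dots,p\}\times\{0,1\})$. A tape is identified with the set of pairs $(j,b)$ such that cell $j$ holds $b$. Let $R_0$ be the initial tape. For each move $t=(q,j,b,b',q')$ define $\delta_t:I\to2^I$ by
\[
\delta_t(j,b)=\{(j,b')\},\qquad \delta_t(j,1-b)=\delta_t(0)=I,\qquad \delta_t(i)=\{i\}\ \text{ otherwise}.
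\]
We introduce variables $\bot$, $Z_i$, $B_t$ and $B_t^k$ for $i,k\in I$ and all moves $t$. In the rules below, $V$ ranges over $B_t$ and all $B_t^{k'}$ with $k'\in I$.
\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|lll|}\hline
$Z_i\act{\tau}\epsilon$, & $Z_i\act{a_i}\epsilon$; &\\
$\bot\act{z}\epsilon$, & $\bot\act{a_i}\bot\quad(i\in R_0)$; &\\
$V\act{\tau}\epsilon$, & $V\act{a_0}\epsilon$, & $V\act{a_i}B_t^k\quad(i\in\delta_t(k))$;\\
$V\act{d}\epsilon$, & $V\act{d}B_t$, & $B_t^k\act{d}Z_k$.\\ \hline
\end{tabular}
\end{center}
A \emph{record} is a word $B_{t_r}\cdots B_{t_1}\bot$. Put $R(\bot)=R_0$ and $R(B_t\beta)=\bigcup_{k\in R(\beta)}\delta_t(k)$. If $t_1,\dots,t_r$ are enabled in turn, then $R(\beta)$ is the resulting tape. Otherwise $R(\beta)=I$.

\begin{lemma}\label{lem:pos}
Let $\beta$ be a record.
\begin{enumerate}
\item If $i\in R(\beta)$, then $\beta\act{a_i}\beta'$ for some $\beta'\beq\beta$, and $Z_i\beta\beq\beta$.
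\item If $R(\beta)=I$, then $B_t\beta\beq\beta$ for every move $t$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The first assertion implies the second. Indeed, $\beta\act{a_i}\beta'$ answers $Z_i\beta\act{a_i}\beta$, and $Z_i\beta$ answers any transition of $\beta$ after its silent step. We prove the first assertion by induction on the record. It is clear for $\bot$. For $B_t\beta$ choose $k\in R(\beta)$ with $i\in\delta_t(k)$. Then $Z_k\beta\beq\beta$. The only transition of $B_t^k\beta$ that $B_t\beta$ lacks is $B_t^k\beta\act{d}Z_k\beta$, and it is masked by $B_t\beta\act{d}\beta$. So $B_t\beta\act{a_i}B_t^k\beta\beq B_t\beta$.

(2) Since $R_0\neq I$, we have $\beta\ne\bot$ and hence $\beta\act{d}\beta$. By (1), $\beta$ also has an $a_i$-transition into its own class for every $i$, and $Z_k\beta\beq\beta$ for every $k$. Let $\mathcal S$ consist of $B_t\beta$ and all $B_t^k\beta$. Add to $\beq$ the pairs $(\alpha,\gamma)$ and $(\gamma,\alpha)$ with $\alpha\in\mathcal S$ and $\gamma\beq\beta$. We check that the result is a branching bisimulation.

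The silent transition of $\alpha$ leads to $\beta$ and needs no answer. Every other transition of $\alpha$ is labelled $d$ or $a_i$ and leads into $\mathcal S$ or into the class of $\beta$. The process $\gamma$ answers it as it would answer the equally labelled transition of $\beta$ into the class of $\beta$. Conversely, $\alpha$ answers a transition of $\gamma$ as $\beta$ does, starting with $\alpha\act{\tau}\beta$ if that answer is not empty.
\end{proof}

The converse of (1) holds even for weak bisimilarity. The proof is in Appendix~\ref{app:bpa}.

\begin{lemma}\label{lem:neg}
If $\beta$ is a record with $R(\beta)\neq I$ and $Z_i\beta\weq\beta$, then $i\in R(\beta)$.
\end{lemma}

\subsection{The Reduction}

For each move $t=(q,j,b,b',q')$ we add the following rules, in which moves also serve as actions. If $q$ is universal, the rules are
\[
X_q\act{t}X_{q'}B_t,\qquad X'_q\act{t}X'_{q'}B_t .
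\]
If $q$ is existential, we use Defender's Forcing~\cite{JS}. Here $u$ ranges over the other moves leaving $q$.
\[
\begin{array}{llll}
X_q\act{c}E_q, & X_q\act{c}E_t, & X'_q\act{c}E_t,\\
E_q\act{t}Y_t, & E_t\act{t}Y'_t, & E_t\act{u}Y_u,\\
Y_t\act{c}X_{q'}B_t,\quad & Y'_t\act{c}X'_{q'}B_t,\quad & Y_t\act{f}Z_{(j,b)},\quad & Y'_t\act{f}\epsilon .
\end{array}
\]
Each of these new variables also gets a $z$-rule to $\epsilon$. Let $\alpha=X_{q_0}\bot$ and $\alpha'=X'_{q_0}\bot$.

\begin{lemma}\label{lem:bpagame}
Both $\alpha$ and $\alpha'$ are $\beq$-regular. If $\mathcal M$ accepts then $\alpha\beq\alpha'$, and otherwise $\alpha\not\weq\alpha'$.
\end{lemma}
\begin{proof}
Apart from $\epsilon$, every reachable process is a record preceded by at most one variable, and the record spells a path of moves from $q_0$. Let $r$ bound the length of all computations. If such a record has more than $r$ moves, its suffix $\beta$ with $r+1$ moves has $R(\beta)=I$. By Lemma~\ref{lem:pos}(2) the record is branching bisimilar to $\beta$. So only finitely many classes are reachable.

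Call $(q,\beta)$ \emph{good} if $R(\beta)=I$ or the existential player wins from $(q,R(\beta))$. Consider the branching game from $(X_q\beta,X'_q\beta)$ for a good pair. If $q$ is universal, every move $t$, enabled or not, leads to a good pair. If $q$ is existential, there is a move $t$ with $(j,b)\in R(\beta)$ that leads to a good pair. Defender forces the game to $(Y_t\beta,Y'_t\beta)$ or to two identical processes. The action $f$ then leads to equivalent processes by Lemma~\ref{lem:pos}(1). The action $z$ always leads to identical processes. So Defender wins.

Now let $(q,R(\beta))$ be a reachable configuration from which the universal player wins. We show $X_q\beta\not\weq X'_q\beta$ by induction on the length of the longest computation from it. The variables of this subsection have no silent rules. If $q$ is universal, Attacker plays a winning move. Otherwise he moves to $E_q\beta$, Defender answers with some $E_t\beta$, and the action $t$ leads to $(Y_t\beta,Y'_t\beta)$. If $t$ is enabled, Attacker plays $c$ and wins by induction. If not, he plays $Y_t\beta\act{f}Z_{(j,b)}\beta$, and Defender reaches some $\gamma$ with $\beta\Longrightarrow\gamma$. By the Computation Lemma, $Z_{(j,b)}\beta\weq\gamma$ would give $Z_{(j,b)}\beta\weq\beta$, contrary to Lemma~\ref{lem:neg}.
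\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp:bpa}]
We use a variant of Srba's reduction from equivalence to regularity~\cite{Srba03}. With a new action $e$, add the rules
\begin{gather*}
G\act{c}GA,\qquad G\act{z}\epsilon,\qquad A\act{\tau}\epsilon,\qquad A\act{e}\epsilon,\\
H\act{f}\alpha,\qquad H\act{e}H',\qquad H'\act{f}\alpha',\qquad H'\act{e}H'.
\end{gather*}
The system is normed, and the required process is $GH$. If $\mathcal M$ accepts, then $H\beq H'$ and hence $AH\beq H$. So $A^iH\beq H$ for all $i$, and $GH$ is $\beq$-regular by Lemma~\ref{lem:bpagame}. Otherwise $H\not\weq H'$. The process $A^iH$ reaches $H$ by $i$ actions $e$, whereas for $j<i$ the same weak steps lead from $A^jH$ only to $H'$. So the reachable processes $A^iH$ are pairwise not weakly bisimilar.
\end{proof}

\section{2-EXPTIME-hardness of Regularity Checking on PDA}\label{sec:pda}

In this section ``bisimilar'' and ``regular'' refer to $\sim$.

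A \emph{cyclic machine} $\mathcal M$ is an alternating machine with a circular binary tape of length $h=2^n$, where $n$ is given in unary. The tape is initially zero. In each step the machine reads a bit, overwrites it and moves right. For each state and each bit read there are two transitions, possibly equal, and the owner of the state chooses one. The machine accepts if the existential player can forever avoid a state $q_{\rm rej}$, which differs from the initial state $q_0$.

Acceptance is 2-EXPTIME-hard, because 2-EXPTIME is alternating exponential space~\cite{CKS}. To simulate an ordinary machine, encode its symbols by blocks whose length is a power of two, and the blank by zeros. The cyclic machine first writes the input and then spends one revolution on each step. It delays its output by a few blocks, so that it can rewrite the neighbours of the simulated head.

\begin{proposition}\label{prp:pda}
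From a cyclic machine $\mathcal M$ one can construct in polynomial time a process of a PDA with 22 control states and four actions that is regular iff $\mathcal M$ accepts.
\end{proposition}

With Theorem~\ref{thm:up2} we obtain our main result.

\begin{theorem}\label{thm:main}
Regularity checking w.r.t.\ $\sim$ on PDA without silent rules is 2-EXPTIME-complete.
\end{theorem}

Sections~\ref{sec:programs} and~\ref{sec:bits} develop a notation for PDA and some basic gadgets. Section~\ref{sec:tape} states how words of length $h$ can be stored in regular processes. Sections~\ref{sec:forget} and~\ref{sec:manip} prove that statement, and Section~\ref{sec:reduction} gives the reduction.

\subsection{Programs}\label{sec:programs}

A stack $\beta$ determines the tuple of processes $q\beta$, and pushing a symbol computes a new tuple from the old one. This is the familiar view of PDA as first-order grammars; see \cite{Jancar}. We use it in the following form.

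A \emph{program} has finitely many \emph{slots}, \emph{procedures} and \emph{assignments}. A \emph{term} has the form $\omega;y$, where $\omega$ is a possibly empty sequence of assignments and $y$ is a slot or a procedure. Each procedure has a definition $P=\lambda_1.E_1+\dots+\lambda_r.E_r$ with terms $E_i$. The empty sum is $\mathbf 0$. Each assignment $\sigma$ attaches to every slot $x$ a procedure $\sigma_x$, written $x:=\sigma_x$. \emph{Slots that an assignment does not mention receive $\mathbf 0$.} The assignment $\cm{clear}$ mentions no slot. All definitions may be mutually recursive.

A \emph{valuation} $\theta$ maps slots to processes. We define $x(\theta)=\theta(x)$ and
\[
P(\theta)\act{\lambda_i}E_i(\theta),\qquad (\theta\sigma)(x)=\sigma_x(\theta),\qquad (\sigma_1\cdots\sigma_j;y)(\theta)=y(\theta\sigma_1\cdots\sigma_j).
\]
Thus an assignment updates all slots simultaneously. It cannot simply copy a slot, which reflects the absence of silent rules. Let $\theta_{\mathbf 0}$ map every slot to $\mathbf 0$.

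\begin{lemma}\label{lem:program}
\leavevmode
\begin{enumerate}
\item From a program with $r$ slots and a term $E$ one can construct in polynomial time a PDA with $r+1$ control states that has a process bisimilar to $E(\theta_{\mathbf 0})$.
\item If $\theta(x)\sim_\ell\theta'(x)$ for all slots $x$, then $E(\theta)\sim_\ell E(\theta')$ for all terms $E$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The control states are the slots and a state $*$. The stack symbols are the assignments, the procedures and $\bot$. For $E=\sigma_1\cdots\sigma_j;y$ let $\widehat E=y\sigma_j\cdots\sigma_1$ if $y$ is a slot, and $\widehat E=*\,y\sigma_j\cdots\sigma_1$ otherwise. Take a rule $*P\act{\lambda}\widehat E$ for each summand $\lambda.E$ of $P$, and a rule $x\sigma\act{\lambda}\widehat E$ for each summand $\lambda.E$ of $\sigma_x$. The pairs $(\widehat E\bot,E(\theta_{\mathbf 0}))$, for all terms $E$, and their converses form a bisimulation.

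(2) We use induction on $\ell$. The statement for $\ell-1$ gives $P(\theta)\sim_\ell P(\theta')$ for every procedure $P$. Hence assignments preserve the hypothesis for $\ell$, and the statement follows.
\end{proof}

We use three abbreviations, each at polynomial cost.
\begin{itemize}
\item Sums may be nested, by naming the inner ones.
\item If $P=\sum_i\lambda_i.E_i$, then $\omega;P$ may be used as the procedure $\sum_i\lambda_i.(\omega;E_i)$. Likewise $\omega\sigma;x$ may be used as the procedure $\omega;\sigma_x$.
\item Consequently a nonempty sequence $\omega$ acts, up to $\sim$, like the single assignment with $x:=(\omega;x)$ for all $x$. Squaring an assignment in this way lengthens each summand by one symbol. So we may use powers $\omega^j$ with $j$ in binary.
\end{itemize}
Our actions are $\sa,\sd,\mathsf l,\mathsf r$. We put $\pr{E,F}=\mathsf l.E+\mathsf r.F$, and $\sa^j.E$ denotes $E$ prefixed by $j$ actions $\sa$.

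Let $\mathcal K$ be a set of processes. A process is \emph{built over $\mathcal K$} if, up to $\sim$, it is obtained from members of $\mathcal K$ and from regular processes by finitely many prefixes and sums.

\begin{lemma}\label{lem:finite}
Suppose that $\mathcal K$ meets finitely many bisimilarity classes, and that every successor of a member of $\mathcal K$ is built over $\mathcal K$. Then every process built over $\mathcal K$ is regular.
\end{lemma}
\begin{proof}
Choose one member of $\mathcal K$ in each class, and an expression for each of its successors. Take the classes of $\mathcal K$, those of the subexpressions, and those reachable from the regular processes used. This finite set of classes is closed under transitions. So the members of $\mathcal K$ are regular, and prefixes and sums preserve regularity.
\end{proof}

\subsection{Claims, Bits and Timers}\label{sec:bits}

We need two representations of truth values. A \emph{claim} is a pair of terms $(E,E')$. It \emph{holds} at $\theta$ if $E(\theta)\sim E'(\theta)$, and it holds \emph{up to $\ell$} if $E(\theta)\sim_\ell E'(\theta)$. The following gadgets are variants of those in \cite{CBW,Kiefer}.
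\begin{align*}
\mathrm{And}((E,E'),(F,F'))&=\bigl(\pr{E,F},\ \pr{E',F'}\bigr),\\
\mathrm{Or}((E,E'),(F,F'))&=\bigl(\sa.\pr{E,F}+\sa.\pr{E',F'},\ \ \sa.\pr{E,F'}+\sa.\pr{E',F}\bigr).
\end{align*}
The first holds iff both arguments hold, and the second holds iff at least one does. If the required arguments hold up to $\ell$, then the result holds up to $\ell+1$.

The processes in a claim may carry much more information than its truth value. A \emph{bit} carries nothing more. It is a triple of terms $(B,B^0,B^1)$, denoted by $B$, in which $B^0$ and $B^1$ are called the \emph{references}. It \emph{has value $b$} at $\theta$ if $B(\theta)\sim B^b(\theta)$, and it has value $b$ \emph{up to $\ell$} if this holds with $\sim_\ell$. It is \emph{proper} at $\theta$ if $B^0(\theta)\not\sim B^1(\theta)$. A prefix ``$\omega;$'' is applied to claims and bits componentwise.

The two constant bits have references $\mathbf 0$ and $\sa.\mathbf 0$. Negation exchanges the references. We define a conjunction $G\wedge B$ and a \emph{guarded} conjunction $G\sqcap B$. Both have the form
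\[
\bigl(\,\Sigma+\sa.\pr{G,B},\quad \Sigma,\quad \Sigma+\sa.\pr{G^1,B^1}\,\bigr),
\]
and they differ in the sum $\Sigma$ of masks:
\begin{align*}
\Sigma&=\sa.\pr{G^0,B^0}+\sa.\pr{G^0,B^1}+\sa.\pr{G^1,B^0} &&\text{for } G\wedge B,\\
\Sigma&=\sa.\pr{G^0,B^0}+\sa.\pr{G^0,B^1}+\sa.\pr{G,B^0} &&\text{for } G\sqcap B.
\end{align*}

\begin{lemma}\label{lem:gates}
Fix a valuation. If $G$ and $B$ have values $b$ and $b'$ up to $\ell$, then $G\wedge B$ and $G\sqcap B$ have value $bb'$ up to $\ell$. If $G$ and $B$ are proper, then so are both conjunctions. If $G$ is proper and has value $0$, then $G\sqcap B$ is proper even if $B$ is not.
\end{lemma}
\begin{proof}
Up to $\sim_\ell$, the process $\pr{G,B}$ equals one of the masks if $bb'=0$, and it equals $\pr{G^1,B^1}$ otherwise. Under either of the last two hypotheses, $\pr{G^1,B^1}$ is bisimilar to no mask.
\end{proof}

Disjunction is derived from $\wedge$ and negation. We can therefore apply any Boolean circuit to bits, using a constant number of procedures per gate.

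The next lemma, proved in Appendix~\ref{app:pda}, supplies saturating counters whose digits can be read as bits.

\begin{lemma}\label{lem:timer}
Let $N\ge2$ be a power of two. There are regular processes $\xi_v,\zeta_v$ $(0\le v\le N)$, with $\xi_0=\zeta_0=\mathbf 0$, for which the following holds. Call a pair of slots a \emph{timer}, and say that it has value $v$ if its slots are bisimilar to $\xi_v$ and $\zeta_v$. In time polynomial in $\log N$, and without further slots, one can construct
\begin{enumerate}
\item procedures for the updates $T:=v$ and $T:=T'+j$, where $T,T'$ are timers, $0\le v\le N$, $1\le j\le N$, and the sum is capped at $N$;
\item for each timer $T$ and each $j$, a proper bit whose value is the $j$-th binary digit of the value of $T$. Its references are regular and do not depend on the valuation.
\end{enumerate}
\end{lemma}

\subsection{Tape Representation}\label{sec:tape}

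Recall that $h=2^n$. We fix
\[
W=2^m=64h,\qquad \nu=n+m,\qquad k=2\nu+1,\qquad L=4h+2m,\qquad N=8hW.
\]
Then $2L<W-1$ and $k<hW$. A \emph{position} is a pair $(s,v)$ of a \emph{row} $1\le s\le h$ and a \emph{column} $0\le v<W$. We identify it with the number $(s-1)W+v<2^\nu$, so positions are ordered lexicographically. A \emph{matrix} maps positions to $\{0,1\}$. For $w\in\{0,1\}^h$, the matrix $[w]_v$ has $w$ in column $v$ and is zero elsewhere. It is the zero matrix if $v\ge W$.

A \emph{state} $S$ consists of values in $\{0,\dots,N\}$ for six timers
\[
g_1,\quad g_2,\quad \T{col},\quad \T{off},\quad \T{pos},\quad \T{up}
\]
and of two matrices $X_1=[w^1]_{g_1}$ and $X_2=[w^2]_{g_2}$. One should think of $g_j$ as the age of the word $w^j$. A word moves to the next column whenever it is rewritten, and it vanishes at age $W$.

\begin{definition}\label{def:op}
An \emph{operation} is a map $\kappa$ from states to matrices of the form
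\[
\kappa(S)(\pi)=\varphi\bigl(\pi,\vec T,\,X_1(\rho_1(\pi,\vec T)),\,X_2(\rho_2(\pi,\vec T))\bigr).
\]
Here $\vec T$ lists the timer values of $S$ capped at $N/2$, and $\varphi,\rho_1,\rho_2$ are given by Boolean circuits. Each $\rho_j(\pi,\vec T)$ is either a position \emph{smaller than $\pi$} or undefined. In the latter case the corresponding argument of $\varphi$ is $0$.

A \emph{command} is a map from states to states that updates every timer as in Lemma~\ref{lem:timer}(1) and sets each $X_j$ to $\kappa_j(S)$ for some operation $\kappa_j$.
\end{definition}

We shall represent each matrix $X$ by a process $\enc X$. A valuation \emph{encodes} $S$ if the six timers have the values given by $S$, and two slots $x_1,x_2$ are bisimilar to $\sa^k.\enc{X_1}$ and $\sa^k.\enc{X_2}$. The other slots are arbitrary.

\begin{proposition}\label{prp:store}
Given $n$ and a list of operations, one can construct in polynomial time a program with 21 slots, a procedure $\pc{Zero}$, and a procedure $\pc{Op}_\kappa$ for each listed operation $\kappa$. There are processes $\enc X$, one for each matrix $X$, such that
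\begin{enumerate}
\item $\pc{Zero}(\theta)\sim\enc0$ for all $\theta$, and $\pc{Op}_\kappa(\theta)\sim\enc{\kappa(S)}$ whenever $\theta$ encodes $S$;
\item $\enc X\sim\enc{X'}$ only if $X=X'$;
\item every $\enc X$ is regular.
\end{enumerate}
\end{proposition}

We identify a command with the assignment that performs its timer updates and sets $x_j:=\sa^k.\pc{Op}_{\kappa_j}$. By (1), it turns an encoding of a state into an encoding of the next state.

The difficulty in (1) is that the class of $\pc{Op}_\kappa(\theta)$ must depend on $\kappa(S)$ alone, although the processes $\enc{X_j}$ are reachable from it. We therefore need a context that keeps one entry of a matrix and forgets the rest.

\subsection{Forgetting All Entries but One}\label{sec:forget}

Fix a position $\rho$, and for now let the $\enc X$ be arbitrary processes. A \emph{content} is an element $u=(v,w)$ of the group $\mathbb Z_W\times\mathbb Z_2^h$. For a \emph{colour} $c\in\{0,1\}$, let $M(u,c)$ be the matrix $[w]_v$ with its entry at $\rho$ replaced by $c$. For $1\le t\le L/2$ and $b,b'\in\{0,1\}$ define
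\[
\mu_{t,b,b'}(v,w)=
\begin{cases}
(v,\ w_1\cdots w_{t-1}\,b\,b'\,0\cdots0) & \text{if } t\le h,\\
(v,\ w\text{ with $b$ added to }w_{t-h}) & \text{if } h<t\le2h,\\
(v+bW/2^{t-2h},\ w) & \text{if } t>2h.
\end{cases}
\]
In the first case the word is cut to length $h$. For all integers $i\le L$ define processes
\begin{equation}\label{eq:Z}
Z_i(u,c)=\sd.\sa^{2k}.\enc{O_i}+\sa.Z_{i-1}(u,c)+\sum_{b,b'}\sa.Z_{i-1}\bigl(\mu_{\lceil i/2\rceil,b,b'}(u),\ i\bmod2\bigr).
\end{equation}
Here $O_0=M(u,c)$, and $O_i=0$ for $i\ne0$. The terms of the last sum are the \emph{masks}. They are present only for $i\geq1$.

\begin{lemma}\label{lem:Z}
\leavevmode
\begin{enumerate}
\item $Z_L(u,c)\sim Z_L(u',c)$ for all $u,u',c$.
\item Suppose that $\enc X\sim\enc{X'}$ implies $X(\rho)=X'(\rho)$. Then $Z_L(u,0)\not\sim Z_L(u',1)$ for all $u,u'$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) For $t>h$ we have $\mu_{t,b,b'}(u)=u+b\gamma_t$ for a group element $\gamma_t$. Let $H_t$ be the subgroup generated by $\gamma_{h+1},\dots,\gamma_t$. Then $H_h$ is trivial, $2\gamma_t\in H_{t-1}$, and $H_{L/2}$ is the whole group. We show by induction on $t\geq h$ that the class of $Z_{2t}(u,c)$ is invariant under translating $u$ by $H_t$.

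Let $t>h$. By the induction hypothesis and \eqref{eq:Z}, both $Z_{2t-2}$ and $Z_{2t-1}$ are invariant under $H_{t-1}$. For $i\in\{2t-1,2t\}$ the masks of $Z_i(u,c)$ have contents $u$ and $u+\gamma_t$, so their sum is invariant under $H_t$. If $c=i\bmod2$, the summand $\sa.Z_{i-1}(u,c)$ is itself a mask. Hence $Z_{2t-1}(u,1)$ and $Z_{2t}(u,0)$ are invariant under $H_t$. So is $Z_{2t}(u,1)$, whose only $\sa$-successor besides the masks is $Z_{2t-1}(u,1)$.

(2) We show $Z_i(u,0)\not\sim Z_i(u',1)$ for all $u,u'$ by induction on $i\ge0$. For $i=0$ the $\sd$-successors differ. For $i>0$, all $\sa$-successors of the process of colour $i\bmod2$ have that colour, while the other process has an $\sa$-successor of the opposite colour.
\end{proof}

Given the process $\enc{M(u,c)}$, a program can build $Z_L(u,c)$ on top of it, provided that it can produce the masks. A mask contains processes $\enc{M(u',c')}$ in which $u'$ shares letters with $u$ \emph{at the same positions}. No operation can produce these by copying, since operations move information to larger positions only.

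The levels $i\le2h$, which played no role in Lemma~\ref{lem:Z}(1), solve this problem. We generate a mask by \emph{guessing} the letters of $w$ from last to first. The guess for $w_s$ is stored one row early, in $w^2_{s-1}$, from where it can be moved to row $s$. A copy of the true $w_s$ is stored one row late, in $w^1_{s+1}$. If the guess for $w_t$ is wrong, the late copy is still early enough to erase the guesses for $w_{t+2},\dots,w_h$. What remains is a content $\mu_{t,b,b'}(u)$, so a wrong guess only duplicates a mask.

To make this precise, write $g=g_1$ and decode three numbers from the capped timer values:
\begin{gather*}
\text{height}=2(\T{up}-g)-g,\qquad \text{pointer}=\T{pos}-g-k,\\
\text{column}=\bigl(\min(\T{col}-g-k-1,\,W)+\T{off}-g\bigr)\bmod W .
\end{gather*}
Each of the following commands sets $g_1$ and $g_2$ to $g+1$ and adds $1$ to the other timers. It takes the words $w^1,w^2$ found in column $g$ of $X_1,X_2$, changes them as described, and puts them in column $g+1$. We write $t=\lceil\text{height}/2\rceil$. Updates of letters with an index outside $\{1,\dots,h\}$ are ignored.
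\begin{itemize}
\item $\cm{pass}$ changes nothing else.
\item $\cm{up}$ adds a further $1$ to $\T{up}$.
\item $\cm{guess}_b$ acts only if $1\le t\le h$. It sets $w^2_{t-1}$ to $b$. If $t<h$ and $w^1_{t+1}\ne b$, it also sets $w^2_s$ to $0$ for all $s\ge t+1$.
\item $\cm{mask}^i_{b,b'}$ is meant for height $i$. If $1\le t\le h$, it sets $w^2_{t-1}$ to $b$, $w^2_t$ to $b'$, and the rest of $w^2$ to $0$. If $h<t\le2h$, it adds $b$ to $w^1_{t-h+1}$ modulo $2$. If $i>4h$, it adds a further $bW/2^{\lceil i/2\rceil-2h}$ to $\T{off}$.
\end{itemize}
We also need two kinds of operations.
\begin{itemize}
\item $\cm{copy}_j$ returns $[0\,w^j_1\cdots w^j_{h-1}]_0$, where $w^j$ is read from column $g_j$ of $X_j$. It returns $0$ if $g_j\geq W$.
\item $\cm{exit}_{c,f}$, for $c,f\in\{0,1\}$, returns $0$ unless $g<W$ and the height is $0$. In that case it returns $[f\,w^2_1\cdots w^2_{h-1}]_{\text{column}}$ with the entry at the pointer replaced by $c$.
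\end{itemize}
All of these conform to Definition~\ref{def:op}, with circuits of size polynomial in $n$. In the commands, an entry $(s,g+1)$ depends on at most one entry of each matrix, and that entry lies in column $g$ and in a row at most $s$. In $\cm{copy}$ and $\cm{exit}$, row $s$ depends on row $s-1$.

The \emph{start state} for $v_0\in\{0,\dots,N\}$ and $w\in\{0,1\}^h$ is given by
\begin{gather*}
g_1=g_2=\T{off}=\T{up}=0,\qquad \T{pos}=\rho+k,\qquad \T{col}=\min(v_0+k+1,N),\\
w^1=0\,w_1\cdots w_{h-1},\qquad w^2=0^h.
\end{gather*}
A start state has \emph{level} $0$. We consider runs that apply at most $L$ commands $\cm{up}$, each raising the level by one, and then any number of the other commands, each lowering it by one. In such a run $\cm{mask}^i$ is used only at level $i$.

As long as $g<W$, no timer in a run exceeds $N/2$, except possibly $\T{col}$. If $\T{col}$ does, then $v_0\ge W$ and the minimum in the formula for the column is $W$. So, while $g<W$, the height is the level and the pointer is $\rho$. Moreover the column starts at $\min(v_0,W)\bmod W$ and changes only by the further amounts added to $\T{off}$. At nonnegative levels we have $g\le2L<W-1$. In particular, $\cm{exit}_{c,f}$ returns $0$ at every level other than $0$.

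For a state $S$ at level $i$ and $c,f\in\{0,1\}$, the \emph{moves} of the triple $(S,c,f)$ lead to
\begin{equation}\label{eq:moves}
\begin{array}{ll}
(\cm{mask}^i_{b,b'}(S),\ i\bmod2,\ b) & \text{for all } b,b',\\
(\cm{pass}(S),\ c,\ f) & \text{if } c\ne i\bmod2,\\
(\cm{guess}_b(S),\ c,\ b) & \text{for all $b$, if } c=i\bmod2.
\end{array}
\end{equation}
Let $i\ge0$, and let $r$ be the number of integers in $\{1,\dots,i\}$ that are congruent to $c$ modulo $2$. Put $\tilde w=f\,w^2_1\cdots w^2_{h-1}$. The triple \emph{represents} $((v,w),c)$ if its column is $v$ and
\begin{itemize}
\item[(L)] $w^1_{s+1}=w_s$ for all $1\le s\le\min(r,h-1)$;
\item[(E)] $\tilde w_s=w_s$ for all $r<s\le h$.
\end{itemize}

\begin{lemma}\label{lem:moves}
Let $(S,c,f)$, with $S$ at level $i$, represent $(u,c)$.
\begin{enumerate}
\item If $i=0$, then $\cm{exit}_{c,f}(S)=M(u,c)$.
\item If $i\ge1$, the move $\cm{mask}^i_{b,b'}$ leads to a triple representing $(\mu_{\lceil i/2\rceil,b,b'}(u),\,i\bmod2)$. This does not require \textup{(E)}.
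\item If $i\ge1$, one of the other moves leads to a triple representing $(u,c)$. The remaining move, if there is one, leads to a triple representing one of the pairs in \textup{(2)}.
\end{enumerate}
\end{lemma}
\begin{proof}
For $i=0$ we have $r=0$ and $\tilde w=w$, which gives (1). Let $i\ge1$ and $t=\lceil i/2\rceil$. Then $r\ge t-1$, and $r=t$ if $c=i\bmod2$. After a move $\cm{mask}$ or $\cm{guess}$ the new value of $r$ is $t-1$. After $\cm{pass}$ it is unchanged.

(2) If $t\le h$, then $\mu_{t,b,b'}$ leaves the letters before $t$ alone, so (L) persists. The letters of the new $\tilde w$ from $t$ on are $b,b',0,\dots,0$, which is (E). For $t=1$ the letter $b$ is supplied by the third component of the triple. If $t>h$, then (E) is void, and the command changes the late copy or the column just as $\mu_{t,b,b'}$ changes $u$.

(3) The claim is clear for $\cm{pass}$, and for $\cm{guess}_b$ when $t>h$. Consider $\cm{guess}_b$ with $t\le h$. It sets $\tilde w_t$ to $b$. If $t<h$, then $w^1_{t+1}=w_t$ by (L). So for $b=w_t$ nothing is erased, and the result represents $(u,c)$. For $b\ne w_t$ the command erases $\tilde w_{t+2},\dots,\tilde w_h$ and keeps $\tilde w_{t+1}=w_{t+1}$. The result then represents $(\mu_{t,b,w_{t+1}}(u),c)$, where we put $w_{h+1}=0$.
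\end{proof}

\subsection{Tape Manipulation}\label{sec:manip}

We now construct the program of Proposition~\ref{prp:store}. Add the operations of Section~\ref{sec:forget} to the given list. Merge the circuits of all operations into three circuits $\varphi,\rho_1,\rho_2$ that take the binary code of $\kappa$ as a further input. The slots are $x_1,x_2,y_1,y_2,e$ and those of eight timers, namely the six timers of a state and $\T{out},\T{in}$. This makes 21 slots.

\paragraph{The generator.}
Following \eqref{eq:moves}, define for $i\le L$
\begin{align*}
\pc{Gen}_{i,c,f}={}&\sd.\sa^{2k}.\pc{Op}_{\cm{exit}_{c,f}}+\sum_{b,b'}\sa.(\cm{mask}^i_{b,b'};\pc{Gen}_{i-1,\,i\bmod2,\,b})\\
&+\begin{cases}
\sa.(\cm{pass};\pc{Gen}_{i-1,c,f}) & \text{if } c\ne i\bmod2,\\
\sum_b\sa.(\cm{guess}_b;\pc{Gen}_{i-1,c,b}) & \text{if } c=i\bmod2.
\end{cases}
\end{align*}
For $1\le i\le L$, the assignment $\cm{climb}_i$ is $\cm{up}$ together with
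\[
e:=\sd.\sa^{2k}.\pc{Zero}+\sa.e+\sum_{b,b'}\sa.(\cm{up}\ \cm{mask}^i_{b,b'};\pc{Gen}_{i-1,\,i\bmod2,\,b}).
\]
For $i\le4h$ these definitions depend only on the parity of $i$. We identify such indices, which leaves $2m+2$ different ones. The sequence $\cm{climb}_1\cdots\cm{climb}_L$ is then the power $(\cm{climb}_1\cm{climb}_2)^{2h}$ followed by $2m$ assignments.

\paragraph{Reading an entry.}
Let $\pc{Idle}=\sd.\sa^{2k}.\pc{Zero}+\sa.\pc{Idle}$. For $j\in\{1,2\}$ the assignment $\cm{start}_j$ is
\[
x_1:=\sa.y_j,\quad x_2:=\sa^k.\pc{Zero},\quad e:=\sd.x_j+\sa.\pc{Idle},\quad \T{pos}:=\T{in}+1,\quad \T{col}:=g_j+1.
\]
The assignment $\cm{start}_0$ is
\[
x_1:=\sa^k.\pc{Zero},\quad x_2:=\sa^k.\pc{Zero},\quad \T{pos}:=\T{in}+1,\quad \T{col}:=k+1.
\]
Timers that are not mentioned get the value $0$. The bit $\pc{Read}_j$ and its references are
\[
\pc{Read}_j=\cm{start}_j\,\cm{climb}_1\cdots\cm{climb}_L;\,e,\qquad\quad
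\pc{Read}^c=\cm{start}_0\,\cm{up}^L;\,\pc{Gen}_{L,c,0}.
\]

\paragraph{Choosing positions.}
The assignment $\cm{enter}$ adds $1$ to the six timers of a state, sets $\T{out}$ and $\T{in}$ to $0$, and performs
\[
x_j:=\sa.x_j,\qquad y_j:=\pc{Op}_{\cm{copy}_j}\qquad(j=1,2).
\]
For $0\le i<\nu$ and $b\in\{0,1\}$, the assignment $\cm{out}_{i,b}$ adds $1$ to all eight timers and a further $b2^i$ to $\T{out}$. It also performs $x_j:=\sa.x_j$ and $y_j:=\sa.y_j$. The assignment $\cm{in}_{i,b}$ is the same with $\T{in}$ in place of $\T{out}$. For a position $\pi$ with binary digits $\pi_i$, let $\cm{out}(\pi)=\cm{out}_{0,\pi_0}\cdots\cm{out}_{\nu-1,\pi_{\nu-1}}$, and define $\cm{in}(\rho)$ likewise.

Let $\theta$ encode $S$, and put $\theta_\pi=\theta\,\cm{enter}\,\cm{out}(\pi)$ and $\theta_{\pi\rho}=\theta_\pi\,\cm{in}(\rho)$. In $\theta_{\pi\rho}$ the six timers have advanced by $k$, and
\begin{equation}\label{eq:leaf}
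\T{out}=\pi+2\nu,\quad \T{in}=\rho+2\nu,\quad x_j\sim\sa^{2k}.\enc{X_j},\quad y_j\sim\sa^{k-1}.\pc{Op}_{\cm{copy}_j}(\theta).
\end{equation}
Since $k\le N/2$, circuits can recover $\pi$, $\rho$ and the capped values $\vec T$ from the digits of the timers at $\theta_{\pi\rho}$. In the same way they can recover $\pi$ and $\vec T$ at $\theta_\pi$.

\paragraph{Computing an entry.}
Represent the code of $\kappa$ by constant bits. By Lemma~\ref{lem:timer} we can build bits $\pc{Less}$ and $\pc{Hit}_{\kappa,j}$ whose values at $\theta_{\pi\rho}$ tell whether $\rho<\pi$ and whether $\rho=\rho_j(\kappa,\pi,\vec T)$. The bit $\pc{Less}$ uses only $\T{out}$ and $\T{in}$. Put
\begin{align*}
Q_{\kappa,j,\nu}&=\pc{Hit}_{\kappa,j}\wedge(\pc{Less}\sqcap\pc{Read}_j),\\
Q_{\kappa,j,i}&=(\cm{in}_{i,0};Q_{\kappa,j,i+1})\vee(\cm{in}_{i,1};Q_{\kappa,j,i+1})\qquad(0\le i<\nu).
\end{align*}
Thus $Q_{\kappa,j,0}$ is a disjunction over all positions $\rho$. The bit $\pc{Cell}_\kappa$, meant for the valuation $\theta_\pi$, applies $\varphi$ to $\kappa$, $\pi$, $\vec T$, $Q_{\kappa,1,0}$ and $Q_{\kappa,2,0}$.

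The references of a compound bit are made from the references of its arguments and, in the case of $\sqcap$, from the bit $\pc{Less}$ itself. The references $\pc{Read}^c$ depend only on $\T{in}$, because $\cm{start}_0$ uses nothing else apart from $\pc{Zero}$, which will be constant. Therefore \emph{the references $\pc{Cell}^0,\pc{Cell}^1$ are the same for all $\kappa$ and depend only on $\T{out}$ and $\T{in}$}. We write $C^b_\pi$ for the process $(\cm{clear}\ \cm{out}(\pi);\pc{Cell}^b)(\theta_{\mathbf 0})$. Then $\pc{Cell}^b(\theta_\pi)\sim C^b_\pi$.

\paragraph{The representation.}
For a term $E$ let $\pc{Tree}_\nu(E)=E$ and
\[
\pc{Tree}_i(E)=\pr{\,\cm{out}_{i,0};\pc{Tree}_{i+1}(E),\ \ \cm{out}_{i,1};\pc{Tree}_{i+1}(E)\,}\qquad(0\le i<\nu).
\]
We complete the program by
\[
\pc{Op}_\kappa=\cm{enter};\pc{Tree}_0(\pc{Cell}_\kappa),\qquad\quad \pc{Zero}=\cm{clear};\pc{Tree}_0(\pc{Cell}^0).
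\]
It has polynomial size. Finally, let $\enc X$ be the complete binary tree of depth $\nu$, with edges labelled $\mathsf l$ and $\mathsf r$, that has the process $C_\pi^{X(\pi)}$ at the leaf addressed by $\pi$. The processes $C^b_\pi$ are determined by the program, so this definition is not circular.

\begin{proof}[Proof of Proposition~\ref{prp:store}]
(1) The assertion about $\pc{Zero}$ holds by definition. For the other one we use an argument in the style of bisimulation up to context~\cite{Sangiorgi}. We prove by induction on $\ell$ that
\begin{equation}\label{eq:ih}
\pc{Op}_\kappa(\theta)\sim_\ell\enc{\kappa(S)}\quad\text{for all $\kappa$, all $S$ and all $\theta$ that encode $S$.}
\end{equation}
The case $\ell=0$ is trivial. Assume \eqref{eq:ih} for $\ell$. Say that a valuation \emph{$\ell$-encodes} a state if it meets the conditions for encoding, with $\sim_\ell$ in place of $\sim$ for $x_1$ and $x_2$. By Lemma~\ref{lem:program}(2), statement \eqref{eq:ih} extends to $\ell$-encodings. Hence every command turns an $\ell$-encoding of a state into an $\ell$-encoding of the next state.

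\emph{Step 1: the generator.} Fix $\rho$, and let $\eta$ $\ell$-encode a state $S'$ at level $i$ of a run. Suppose that $i<0$ or that $(S',c,f)$ represents $(u,c)$. We claim that
\begin{equation}\label{eq:gen}
\pc{Gen}_{i,c,f}(\eta)\sim_\ell Z_i(u,c).
\end{equation}
The $\sd$-successors of the two sides are $\sim_\ell$-equivalent by \eqref{eq:ih} and Lemma~\ref{lem:moves}(1). Each $\sa$-successor of either side has a partner on the other side with which it forms a pair of the same kind at level $i-1$. For $i\ge1$ this is Lemma~\ref{lem:moves}(2,3), and for $i\le0$ it is immediate. An induction on $\ell'\le\ell$ now shows that all these pairs lie in $\sim_{\ell'}$.

\emph{Step 2: reading.} Let $\theta$ encode $S$, and fix $\pi$, $\rho$ and $j$. Write $X_j=[w]_{g_j}$, taking $w=0^h$ if $g_j\ge W$. Put $u=(\min(g_j,W)\bmod W,\ w)$ and $c=X_j(\rho)$. Then $M(u,c)=X_j$. Let
\[
\eta_i=\theta_{\pi\rho}\,\cm{start}_j\,\cm{climb}_1\cdots\cm{climb}_i .
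\]
By \eqref{eq:leaf} and \eqref{eq:ih}, the valuation $\eta_0$ $\ell$-encodes the start state for $g_j$ and $w$. So $\eta_i$ $\ell$-encodes the state reached from it by $\cm{up}^i$.

We show $\eta_i(e)\sim_\ell Z_i(u,c)$ by induction on $i$. For $i=0$ this follows from \eqref{eq:leaf}, because $\pc{Idle}$ is bisimilar to $Z_{-1}(u,c)$. Let $i\ge1$. The state reached by $\cm{up}^i$ has the column of $u$ and satisfies (L). By Lemma~\ref{lem:moves}(2) and \eqref{eq:gen}, the last sum in $\cm{climb}_i$ therefore agrees with the masks in \eqref{eq:Z} up to $\sim_\ell$. The summand $\sa.e$ agrees with $\sa.Z_{i-1}(u,c)$ by induction, and the $\sd$-summands agree as well.

Thus $\pc{Read}_j(\theta_{\pi\rho})\sim_\ell Z_L(u,c)$. The sequence $\cm{start}_0\,\cm{up}^L$ leads to a state at level $L$ that, with either colour, represents the zero content. So \eqref{eq:gen} also gives
\begin{equation}\label{eq:ref}
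\pc{Read}^{c'}(\theta_{\pi\rho})\sim_\ell Z_L(0,c')\qquad(c'=0,1).
\end{equation}
By Lemma~\ref{lem:Z}(1), the bit $\pc{Read}_j$ has value $X_j(\rho)$ up to $\ell$ at $\theta_{\pi\rho}$.

\emph{Step 3: the tree.} By Lemma~\ref{lem:gates}, at $\theta_\pi$ the bit $Q_{\kappa,j,0}$ has, up to $\ell$, the value of the argument of $\varphi$ that is read from $X_j$. Here we use that $\rho_j$ is smaller than $\pi$ or undefined. Hence $\pc{Cell}_\kappa(\theta_\pi)\sim_\ell C_\pi^{\kappa(S)(\pi)}$ for every $\pi$. These processes are the leaves of $\pc{Op}_\kappa(\theta)$ and of $\enc{\kappa(S)}$, and they lie at depth $\nu\ge1$. This proves \eqref{eq:ih} for $\ell+1$.

\medskip
(2) If $\enc X\sim\enc{X'}$, then corresponding leaves are bisimilar. So it suffices to prove $C^0_\pi\not\sim C^1_\pi$, which we do by induction on $\pi$. Take any $\theta$ that encodes a state.

For $\rho<\pi$, the induction hypothesis provides the assumption of Lemma~\ref{lem:Z}(2). Since \eqref{eq:ref} now holds for every $\ell$, the bit $\pc{Read}_j$ is proper at $\theta_{\pi\rho}$. For $\rho\ge\pi$, the bit $\pc{Less}$ has value $0$. In both cases $\pc{Less}\sqcap\pc{Read}_j$ is proper at $\theta_{\pi\rho}$ by Lemma~\ref{lem:gates}. The bit $\pc{Cell}_\kappa$ is obtained from these bits, from timer digits and from constant bits by $\wedge$ and negation. So it is proper at $\theta_\pi$, as required.

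\medskip
(3) Let $\Theta$ be the set of valuations that encode a state and have $\mathbf 0$ in all other slots. Up to $\sim$ this set is finite, and by (1) it is closed under commands. Let $\mathcal K$ consist of all $\enc X$ and all $\pc{Gen}_{i,c,f}(\eta)$ with $\eta\in\Theta$. By Lemma~\ref{lem:program}(2), $\mathcal K$ meets finitely many classes.

A successor of $\pc{Gen}_{i,c,f}(\eta)$ either lies in $\mathcal K$ or, by (1), is bisimilar to some $\sa^{2k}.\enc X$. Each $C^b_\pi$ is obtained by finitely many prefixes and sums from the references of timer digits, which are regular, and from values of $\pc{Read}^0$ and $\pc{Read}^1$, which lie in $\mathcal K$. So the successors of $\enc X$ are built over $\mathcal K$, and Lemma~\ref{lem:finite} applies.
\end{proof}

\subsection{The Reduction}\label{sec:reduction}

Suppose that $\mathcal M$ has made $j\le h$ steps of its current revolution. We describe its tape by the state with $g_1=j$ and $g_2=h+1+j$, in which $w^1$ holds the $j$ bits just written, padded with zeros, and $w^2$ is the tape at the beginning of the revolution. Note that $g_2<W-1$. We apply Proposition~\ref{prp:store} to the operations in the following list. The commands set all timers other than $g_1,g_2$ to $0$.
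\begin{itemize}
\item The command $\cm{write}_b$ sets $w^1_{g_1+1}$ to $b$ if $g_1<h$. It adds $1$ to $g_1$ and $g_2$, and moves each word to its next column.
\item The command $\cm{turn}$ sets $g_2$ to $g_1+1$ and $X_2$ to $[w^1]_{g_1+1}$. It sets $g_1$ and $X_1$ to $0$.
\item The operation $\cm{test}_\sharp$ checks that $g_1=h$. For $b\in\{0,1\}$, the operation $\cm{test}_b$ checks that $g_1<h$, $g_2<W-1$ and $w^2_{g_1+1}=b$. Each returns $0$ if its check succeeds. Otherwise it returns the matrix with a single $1$, at the largest position.
\end{itemize}
By Proposition~\ref{prp:store}(1,2), the claim $\pc{Test}_o=(\pc{Op}_{\cm{test}_o},\pc{Zero})$, for $o\in\{\sharp,0,1\}$, holds at an encoding of a state iff the check succeeds. In a state that describes a tape, exactly one of the three checks succeeds.

We define a claim $\pc{Win}_q$ for each state $q$ of $\mathcal M$. Let $\pc{Win}_{q_{\rm rej}}=(\mathbf 0,\sa.\mathbf 0)$. For every other $q$ let
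\[
\pc{Win}_q=\mathrm{Or}\Bigl(\mathrm{And}(\pc{Test}_\sharp,\ \cm{turn};\pc{Win}_q),\ \mathrm{Or}\bigl(\mathrm{And}(\pc{Test}_0,\pc{Move}_{q,0}),\ \mathrm{And}(\pc{Test}_1,\pc{Move}_{q,1})\bigr)\Bigr).
\]
Here, if the two transitions for $q$ and $b$ write $b_1,b_2$ and enter $q_1,q_2$, then $\pc{Move}_{q,b}$ combines the claims $\cm{write}_{b_1};\pc{Win}_{q_1}$ and $\cm{write}_{b_2};\pc{Win}_{q_2}$. It uses Or if $q$ is existential and And if $q$ is universal.

The assignment $\cm{setup}$ performs $g_2:=h+1$ and $x_1,x_2:=\sa^k.\pc{Zero}$. Let $(P,P')=\cm{setup};\pc{Win}_{q_0}$. These two terms do not depend on the valuation, so we treat them as processes.

\begin{lemma}\label{lem:pdagame}
Both $P$ and $P'$ are regular, and $P\sim P'$ iff $\mathcal M$ accepts.
\end{lemma}
\begin{proof}
Let $\Theta$ be as in the proof of Proposition~\ref{prp:store}(3), and let $\mathcal K$ consist of both components of all $\pc{Win}_q$ at all valuations in $\Theta$. The tests yield regular processes, and $\Theta$ is closed under commands. So Lemma~\ref{lem:finite} shows that $P$ and $P'$ are regular. This argument covers all sequences of commands, including those that describe no computation.

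Let $\theta$ encode the tape of a configuration with state $q\ne q_{\rm rej}$. If $g_1=h$, then $\pc{Win}_q$ holds at $\theta$ iff it holds at $\theta\,\cm{turn}$, which describes the same tape with $g_1=0$. If $g_1<h$, then $\pc{Win}_q$ holds iff $\pc{Move}_{q,b}$ does, where $b$ is the bit under the head.

If the universal player wins from the configuration, he can force $q_{\rm rej}$ within a bounded number of steps. By induction on this number, $\pc{Win}_q$ fails. On the other hand, an induction on $\ell$ shows that $\pc{Win}_q$ holds up to $\ell$ at all configurations won by the existential player. Indeed, the successful test holds, the claims for the required next configurations hold up to $\ell$, and And and Or raise the level.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp:pda}]
We pass from equivalence to regularity in the manner of Srba~\cite{Srba02}. Let $\Omega=\sd.P'+\sd.\Omega$, let $\cm{push}$ be the assignment $e:=\sd.e+\sd.P'+\sd.\Omega$, and let
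\[
\pc{Main}=\sa.(\cm{push};\pc{Main})+\sd.e .
\]
We apply Lemma~\ref{lem:program}(1) to the term $(e:=P);\pc{Main}$. The successive values of $e$ are $e_0=P$ and $e_{i+1}=\sd.e_i+\sd.P'+\sd.\Omega$, and all of them are reachable.

If $P\sim P'$, then $e_i\sim\Omega$ for all $i\ge1$, and the process is regular by Lemma~\ref{lem:pdagame}. Suppose $P\not\sim P'$. Neither $P$ nor $P'$ has a $\sd$-transition, whereas $\Omega$ and the $e_i$ with $i\ge1$ do. So the shortest $\sd$-path from $e_i$ to a process bisimilar to $P$ has length exactly $i$. Hence the $e_i$ are pairwise not bisimilar, and the process is not regular.
\end{proof}

\begin{corollary}
For every $n$ there is a regular process of a PDA without silent rules, of size polynomial in $n$, such that every bisimilar finite-state process has at least $2^{2^n}$ states.
\end{corollary}
\begin{proof}
Let $\pc{Fill}=\sa.(\cm{write}_0;\pc{Fill})+\sa.(\cm{write}_1;\pc{Fill})+\sd.x_1$. The process $\cm{setup};\pc{Fill}$ is regular by the argument of Lemma~\ref{lem:pdagame}. For every $w\in\{0,1\}^h$ it reaches a process bisimilar to $\enc{[w]_h}$. These are pairwise not bisimilar by Proposition~\ref{prp:store}(2).
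\end{proof}

\section{Conclusion}\label{sec:conclusion}

The known algorithms for branching regularity on normed BPA and for strong regularity on PDA are optimal in terms of complexity classes. In particular, allowing deterministic silent rules does not raise the complexity of regularity checking on PDA. Masking can erase as much information as the reduction needs, even when every step is visible.

Our PDA has a fixed number of control states, and we have made no attempt to minimise it. It would be interesting to know the least number for which regularity checking is 2-EXPTIME-hard.

\appendix

\section{Proof for Section~\ref{sec:bpa}}\label{app:bpa}

\begin{proof}[Proof of Lemma~\ref{lem:neg}]
We prove the following statement by induction on the records $\beta$ with $R(\beta)\neq I$.
\begin{itemize}
\item[$(*)$] If $\gamma$ is reachable from $\beta$ and $\gamma\wact{a_i}\gamma'\weq\beta$, then $i\in R(\beta)$.
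\end{itemize}
It implies the lemma for $\beta$, because $\beta$ has to answer $Z_i\beta\act{a_i}\beta$. For $\beta=\bot$ only the actions $a_i$ with $i\in R_0$ can occur. Let $\beta=B_t\beta_0$. Then $R(\beta_0)\ne I$, so $0\notin R(\beta_0)$.

First, no process reachable from $\beta_0$ is weakly bisimilar to $\beta$. Such a process would have to answer $\beta\act{a_0}\beta_0$, and $(*)$ for $\beta_0$ would give $0\in R(\beta_0)$. Second, $Z_k\beta_0\not\weq\beta$ for all $k$, because every answer of $Z_k\beta_0$ to $\beta\act{d}\beta$ ends in a process reachable from $\beta_0$.

Now let $\gamma,\gamma'$ be as in $(*)$. By the two observations, the path from $\beta$ through $\gamma$ to $\gamma'$ visits only $B_t\beta_0$ and processes $B_t^k\beta_0$. There are no silent transitions between these. So the last transition is labelled $a_i$, and $\gamma'=B_t^k\beta_0$ for some $k$ with $i\in\delta_t(k)$.

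The process $\beta$ answers $\gamma'\act{d}Z_k\beta_0$ by some $\beta\wact{d}\gamma''$ with $\gamma''\weq Z_k\beta_0$. Transitions labelled $\tau$ or $d$ lead from a record to a suffix of it that is again a record. By the second observation $\gamma''\ne\beta$, and therefore $\beta_0\Longrightarrow\gamma''$. The Computation Lemma gives $Z_k\beta_0\weq\beta_0$. By induction $k\in R(\beta_0)$, and hence $i\in R(\beta)$.
\end{proof}

\section{Proof for Section~\ref{sec:pda}}\label{app:pda}

\begin{proof}[Proof of Lemma~\ref{lem:timer}]
Let $\xi,\zeta$ be the slots of a timer. Each timer gets its own copy of the definitions below. The assignment $\cm{tick}$ is
\[
\xi:=\sa.\xi+\sa.\xi_{N-1}+\sa.\xi_N,\qquad\quad \zeta:=\sa.\pr{\zeta,K}+\sa.A_{N-1}+\sa.A_N .
\]
Here $\xi_v$, $\zeta_v$ and $A_v$ are the terms obtained by prefixing $\xi$, $\zeta$ and $\pr{\zeta,K}$ with $\cm{clear}\ \cm{tick}^v$. They do not depend on the valuation. The claim $(K,K')$ is given by
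\[
J_0=(\cm{tick};\xi,\ \xi_{N-1}),\qquad J_{i+1}=\mathrm{Or}(J_i,\ \cm{tick}^{2^i};J_i),\qquad (K,K')=\mathrm{Or}\bigl(J_{\log N},\ (\xi,\xi_N)\bigr).
\]
It depends only on the slot $\xi$.

\emph{Values and updates.} We have $\xi_{v+1}\sim\sa.\xi_v+\sa.\xi_{N-1}+\sa.\xi_N$ and $\zeta_{v+1}\sim\sa.A_v+\sa.A_{N-1}+\sa.A_N$. Hence $\xi_{N+1}\sim\xi_N$ and $\zeta_{N+1}\sim\zeta_N$, so $\cm{tick}$ adds $1$ to the value, capped at $N$. The update $T:=v$ assigns $\xi_v$ and $\zeta_v$ to the slots of $T$. The update $T:=T'+j$ assigns $\cm{tick}^j;\xi$ and $\cm{tick}^j;\zeta$, taken for the timer $T'$. This proves (1).

For $v\le N$, the shortest path from $\xi_v$ to a process without transitions has length $v$. The same holds for $\zeta_v$ if we count paths made of double steps $\sa\,\mathsf l$. So $\xi_0,\dots,\xi_N$ are pairwise not bisimilar, and neither are $\zeta_0,\dots,\zeta_N$. At value $v$, the claim $J_{\log N}$ therefore holds iff $v+j=N-1$ for some $1\le j\le N$. Thus $(K,K')$ holds iff $v\ne N-1$.

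\emph{Testing for $N-1$.} Let $\cm{tick}'$ be $\cm{tick}$ with $\pr{\zeta,K'}$ in place of $\pr{\zeta,K}$, the terms $A_{N-1}$ and $A_N$ being unchanged. Define a bit by
\[
\Gamma=\cm{tick}'\,\cm{tick}^N;\zeta,\qquad \Gamma^0=\cm{clear};\Gamma,\qquad \Gamma^1=\cm{clear}\ \cm{tick}^{N-1};\Gamma .
\]
At a value $v\ne N-1$, the assignment $\cm{tick}'$ acts like $\cm{tick}$, so $\Gamma\sim\zeta_N\sim\Gamma^0$. At the value $N-1$ we have $\Gamma\sim\Gamma^1$.

To see that $\Gamma$ is proper, call a process \emph{stray} if it is bisimilar to none of $\zeta_0,\dots,\zeta_N$. Every successor of one of these is bisimilar to some $A_v$ with $v\le N$. After $\cm{tick}'$ at the value $N-1$, the slot $\zeta$ has the successor $\pr{\zeta_{N-1},K'}$. Its left component separates it from $A_v$ for $v\ne N-1$, and its right component separates it from $A_{N-1}$. So the slot is stray. If $\zeta$ is stray, then $\pr{\zeta,K}$ is bisimilar to no $A_v$, so $\zeta$ is still stray after $\cm{tick}$. Hence $\Gamma^1$ is stray, while $\Gamma^0$ is not.

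\emph{Digits.} For a set $D\subseteq\{0,\dots,\log N-1\}$ define a bit $\Gamma_D$ by adding the elements of $D$ one at a time:
\[
\Gamma_\emptyset=\Gamma,\qquad \Gamma_{D\cup\{i\}}=\Gamma_D\vee(\cm{tick}^{2^i};\Gamma_D).
\]
It has value $1$ iff $N-1-v$ is a sum of distinct powers $2^i$ with $i\in D$, and value $0$ otherwise. If $D$ omits only $j$, this value is the $j$-th digit of $v$. If $D$ omits nothing, it is the negation of the top digit, which tells whether $v=N$. These bits are proper by Lemma~\ref{lem:gates}, and their references do not depend on the valuation.

\emph{Regularity.} Let $\mathcal K=\{\xi_v,\zeta_v\mid 0\le v\le N\}$. At every value of the timer, $K$ and $K'$ are built over $\mathcal K$. Hence so are the successors of the members of $\mathcal K$, the processes $\Gamma^0$ and $\Gamma^1$, and the references of each $\Gamma_D$. They are all regular by Lemma~\ref{lem:finite}.
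\end{proof}

\end{document}
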